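\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Cb}{Cb}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bK}{\mathbf{K}}
\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}

\begin{document}

\title[Imaginaries and fields in $ACMVF$]{On imaginaries and interpretable fields in algebraically closed metric valued fields}
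\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{metric valued field, elimination of imaginaries, uniform canonical base, interpretable field, tilting, Fargues--Fontaine curve}
\subjclass[2020]{03C66, 03C45, 12J25, 14G45}

\begin{abstract}
  We prove that algebraically closed metric valued fields eliminate imaginaries in sorts of seminorms, and we classify the valued fields interpretable in such a field $F$.
  Apart from finite and local fields, there is only $F$ itself in residue characteristic zero.
  In residue characteristic $p$ there are exactly the tilt of $F$ and its untilts, and the definable isomorphism classes of the latter are the closed points of the Fargues--Fontaine curve.
\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Poizat, the only infinite field interpretable in an algebraically closed field is, up to definable isomorphism, the field itself.
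For algebraically closed valued fields in classical logic, the imaginaries were classified by Haskell, Hrushovski and Macpherson \cite{HHM06}, and Hrushovski and Rideau-Kikuchi \cite{HR} showed that the only infinite interpretable fields are the valued field and its residue field.
When the valuation is real and complete it is natural to use continuous logic instead, and one obtains Ben Yaacov's stable theory $ACMVF$ \cite{BY14}.
An interpretation may then involve infinite sequences and passages to the limit, so the two classification questions have to be asked anew.

The first question is that of imaginaries.
Ben Yaacov \cite{BY12} proved that the sets of uniform canonical bases in $ACMVF$ are definable and identified them for $1$-types, leaving open the case of $n$-types and the elimination of imaginaries.
We settle both in Section~\ref{sec:EI}: every imaginary sort embeds definably in a countable product of spaces of seminorms (Theorem~\ref{thm:EI}).
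Coding a type by a valuation on spaces of polynomials is familiar from the classical theory, see Hrushovski \cite{Hr}.
Here the same can be done for a whole equivalence class, using its supremum seminorm.

The second question, which is our main concern, is that of fields.
Rideau-Kikuchi, Scanlon and Simon \cite{RSS} showed that the tilting of perfectoid fields is a bi-interpretation in continuous logic, so the naive analogue of Poizat's theorem cannot be expected to hold.
We prove that tilting is the only reason for its failure.
Let $L$ be a valued field interpretable in $F \vDash ACMVF$, neither finite nor local.
If $F$ has residue characteristic zero then $L$ is definably isomorphic to $F$ (Corollary~\ref{cor:Zero}).
Otherwise $L$ is definably isomorphic to the tilt $F^\flat$ or to an untilt of it, and the Fargues--Fontaine curve of $F^\flat$ classifies the interpretable fields of characteristic zero up to definable isomorphism (Theorem~\ref{thm:Main}).
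No assumption is made on the characteristic of $L$, nor is it assumed to be perfectoid.

The residue field is not interpretable in $ACMVF$, but automorphisms act on it.
In Section~\ref{sec:Res} we show that this suffices for a version of the arguments on germs from \cite{HHM08,HR}.
In Section~\ref{sec:Rings} we deduce that the valuation rings of $L$ and $F$ have a common quotient which is strictly thicker than the residue field.
Sections~\ref{sec:Zero} and~\ref{sec:Positive} recover $L$ from this quotient.

The bi-interpretation of \cite{RSS} is between valuation rings, which are richer structures than the projective lines of \cite{BY14}.
In Section~\ref{sec:Classical} we prove its converse in that formalism as well, for an algebraically closed base field (Corollary~\ref{cor:RSS}).
It follows from a theorem about rings interpretable in the classical theory $ACVF$.

\medskip

We use continuous logic and stability as developed in \cite{BU}, and refer to \cite{Poi} for groups in algebraically closed fields.

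\section{Imaginaries and uniform canonical bases}
\label{sec:EI}

Until Section~\ref{sec:Classical}, a valued field is a field with a real ultra-metric absolute value.
Following \cite{BY14}, a complete valued field is viewed as a metric structure through its projective line.
Points are written $[a:a^*]$ with $\max(|a|,|a^*|) = 1$.
A \emph{form} is a polynomial which is homogeneous in each pair of variables $(X_i,X_i^*)$, and the predicates are the absolute values of forms over $\bZ$.
The models of $ACMVF$ are the complete, algebraically closed, non trivially valued fields.
By \cite{BY14}, this theory is stable, eliminates quantifiers, and interprets each $\bP^n$ with the analogous predicates.

\begin{conv}
  We fix a monster model $K \vDash ACMVF$, with valuation ring $\cO$, maximal ideal $\fm$ and residue map $\res\colon \cO \to k$.
  For any other valued field $E$ we write $\cO_E$, $\fm_E$, $k_E$.
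  A \emph{sort} is a quotient of $(\bP^1)^\omega$ by a $\emptyset$-definable pseudo-metric, so countable products of sorts are sorts, and an \emph{imaginary} is an element of a sort.
  Type-definable sets are subsets of sorts, defined over small parameter sets.
  A map between such sets is \emph{definable} if its graph is type-definable.
\end{conv}

Thus $\cO$ is a type-definable ring, and so is $\cO/t\cO$ for $t \in \cO$ (use the pseudo-metric $\max(d-|t|,0)$).
An $\aleph_1$-saturated model is spherically complete with value group $\bR^{>0}$.
Consequently, every finite-dimensional ultra-metric normed space over it has an orthonormal basis.

\begin{dfn}
  Let $\|\cdot\|$ be the maximum norm on $K^n$.
  We let $\cN_n$ be the set of ultra-metric seminorms $\nu \leq \|\cdot\|$ on $K^n$, with the distance $\sup_{\|v\|=1} |\nu(v)-\nu'(v)|$.
\end{dfn}

By the existence of orthonormal bases, the members of $\cN_n$ are exactly the maps $v \mapsto \|Av\|$ with $A$ an $n \times n$ matrix over $\cO$.
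Hence $\cN_n$ is a sort: that of canonical parameters for the formula $\|Av\|$, with $[v] \in \bP^{n-1}$ and parameter $[A:\lambda] \in \bP^{n^2}$.
Notice that $\cN_1 = [0,1]$.

For each multi-degree $\bar d$ (a finitely supported sequence), let $V_{\bar d}$ be the space of forms of that multi-degree over $K$, with its monomial basis.
Each form $Q$ defines a continuous function $q \mapsto |Q(q)|$ on the space of global types $\mathrm{S}_\omega(K)$.
By quantifier elimination these functions separate points.
For a non empty closed $Z \subseteq \mathrm{S}_\omega(K)$ let
\[
  \nu_Z(Q) = \max_{q \in Z} |Q(q)|.
\]
The restriction of $\nu_Z$ to $V_{\bar d}$ belongs to $\cN_{\dim V_{\bar d}}$, so we may view $\nu_Z$ as a countable tuple of seminorms.
The next lemma is a form of the existence of the ultra-metric Shilov boundary, for which see \cite{EM}.

\begin{lem}
  \label{lem:Shilov}
  If $\nu_Z = \nu_{Z'}$ then $Z \cap Z' \neq \emptyset$.
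\end{lem}
\begin{proof}
  Consider pairs of non empty closed sets $Y \subseteq Z$, $Y' \subseteq Z'$ with $\nu_Y = \nu_{Y'}$.
  For a chain of closed sets we have $\nu_{\bigcap Y_i} = \inf \nu_{Y_i}$ by compactness, so there is a minimal such pair $(Y,Y')$.
  Let $Q$ be a form with $\nu_Y(Q) = 1$, let $Y_Q = \{q \in Y \colon |Q(q)| = 1\}$, and define $Y'_Q$ likewise.
  By compactness again, for every form $P$,
  \[
    \nu_{Y_Q}(P) = \lim_n \nu_Y(Q^nP) = \lim_n \nu_{Y'}(Q^nP) = \nu_{Y'_Q}(P).
  \]
  By minimality, $Y_Q = Y$ and $Y'_Q = Y'$.
  After scaling, it follows that $|Q|$ is constant on $Y \cup Y'$ for every form $Q$.
  Thus $Y \cup Y'$ is a single point.
\end{proof}

\begin{thm}
  \label{thm:EI}
  Every sort admits an injective $\emptyset$-definable map into a countable product of sorts $\cN_n$.
  In particular, $ACMVF$ eliminates imaginaries in these sorts.
\end{thm}
\begin{proof}
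  Let $X = (\bP^1)^\omega/d$.
  For $e \in X$, the class of $a$, let $Z(e)$ be the set of global types containing $d(x,a) = 0$.
  These sets are closed, non empty and pairwise disjoint, so $e \mapsto \nu_{Z(e)}$ is injective by Lemma~\ref{lem:Shilov}.
  It commutes with automorphisms, so $e$ is inter-definable with $\nu_{Z(e)}$.

  It remains to pass from this pointwise statement to maps defined on all of $X$.
  Let $f$ be a $\emptyset$-definable map from a complete type $q$ in $X$ to $\cN_n$, and let $0 < \varepsilon < 1$.
  By Tietze's Theorem there is a definable predicate $\varphi\colon X \times \bP^{n-1} \to [\varepsilon,1]$ such that $\varphi(e,v) = \max(f(e)(v),\varepsilon)$ for $e \vDash q$ and $\|v\| = 1$.
  With $v$ and $\ell$ ranging over vectors of norm one, let
  \[
    \varphi^*(e,\ell) = \sup_v \frac{|\ell \cdot v|}{\varphi(e,v)},
    \qquad
    \varphi^{**}(e,v) = \sup_\ell \frac{|\ell \cdot v|}{\varphi^*(e,\ell)}.
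  \]
  These are definable predicates, and $\varphi^* \geq 1$.
  For every $e \in X$ the function $\varphi^{**}(e,\cdot)$, extended by homogeneity, belongs to $\cN_n$.
  For $e \vDash q$ it equals $\max(f(e),\varepsilon\|\cdot\|)$, since a norm with an orthonormal basis is its own bidual.

  Letting $f$ and $\varepsilon$ vary, we see that $\emptyset$-definable maps $X \to \cN_n$ separate any two points having the same type.
  Points of distinct types are separated by maps to $\cN_1$.
  By compactness, finitely many maps separate all pairs at distance $\geq 1/m$, so countably many separate all pairs.
\end{proof}

Recall from \cite[Section~1]{BY12} that a canonical base map is \emph{uniform} if the definitions of a type are obtained from its canonical base by formulae which do not depend on the type, and determine it.

\begin{cor}
  For an $n$-type $q$ over a model, with global non forking extension $\hat q$, let $\Cb(q) = \nu_{\{\hat q\}}$.
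  This is a uniform canonical base map.
  Types in every imaginary sort admit uniform canonical bases in the sorts $\cN_n$ as well.
\end{cor}
\begin{proof}
  The restriction of $\nu_{\{\hat q\}}$ to $V_{\bar d}$ is the definition of $q$ for the formula $|Q(\bar x)|$ with parameter $[Q] \in \bP(V_{\bar d})$, and these formulae determine $q$.
  Thus $\Cb$ is the composition of an arbitrary uniform canonical base map with an injective definable map.
  Uniform canonical base maps exist in every sort, and such compositions are again uniform \cite[Section~1]{BY12}.
  This proves the first assertion and, by Theorem~\ref{thm:EI}, the second.
\end{proof}

\section{Residues of imaginaries}
\label{sec:Res}

We fix a small $\aleph_1$-saturated model $M \preceq K$, and call a map \emph{equivariant} if it commutes with $\Aut(K/M)$.
Types, independence and definability in $k$ are always those of the pure algebraically closed field.

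\begin{fct}
  \label{fct:Lift}
  Let $E \subseteq K$ be a small sub-field.
  Two small tuples in $k$ which have the same type over $k_E$ are conjugate under $\Aut(K/E)$.
  Hence an element of $k$ which is fixed by all automorphisms fixing $E$ and a small tuple $u \subseteq k$ lies in the perfect closure of $k_E(u)$.
\end{fct}
\begin{proof}
  Lift corresponding transcendence bases of the two tuples to $x,x' \subseteq \cO$.
  Both $E(x)$ and $E(x')$ carry the Gauss norm, so $x \mapsto x'$ is an isometry, and it extends to an isometric isomorphism of the algebraic closures.
  The decomposition group of $E(x')^{alg}/E(x')$ maps onto the automorphism group of the residue extension, so we may arrange that the first tuple is sent to the second.
  Now use quantifier elimination.
\end{proof}

The following is a standard computation over a spherically complete base, compare \cite[Chapter~12]{HHM08}.

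\begin{lem}
  \label{lem:Indep}
  Let $N_1,N_2 \succeq M$ be small models, independent over $M$.
  Then $k_{N_1}$ and $k_{N_2}$ are linearly disjoint over $k_M$, and the residue field of the compositum $N_1N_2$ is $k_{N_1}k_{N_2}$.
\end{lem}
\begin{proof}
  Let $b_1,\ldots,b_n \in N_2$ be orthonormal over $M$, that is, $|\sum a_ib_i| = \max |a_i|$ for all $\bar a \in M^n$.
  Since $\tp(N_1/N_2)$ is approximately finitely satisfied in $M$, the same identity holds for $\bar a \in N_1^n$.
  Applying this to lifts of $k_M$-linearly independent residues gives the first assertion.
  Every element of $N_1N_2$ of absolute value one is a quotient of two sums of this form, and we may scale both so that $\max |a_i| = 1$.
  This gives the second.
\end{proof}

If $f$ is an equivariant map into $k^n$ and $a \in \dcl(N)$ for a small model $N \succeq M$, then $f(a) \in k_N^n$ by Fact~\ref{fct:Lift}.
Therefore \emph{equivariant maps send imaginaries independent over $M$ to tuples independent over $k_M$}.
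Next we code germs, in analogy with \cite[Theorem~6.3]{HHM08}.

\begin{lem}
  \label{lem:Germ}
  Let $q,q'$ be types of imaginaries over $M$, and let $g$ be an equivariant map into $k$, defined on the independent pairs $a \vDash q$, $b \vDash q'$.
  Then there is an equivariant map $\chi$ from the realisations of $q$ to some $k^n$ such that
  \[
    \chi(a) = \chi(a') \quad \Longleftrightarrow \quad g(a,b) = g(a',b) \text{ for $b \vDash q'$ independent from $aa'$ over $M$}.
  \]
\end{lem}
\begin{proof}
  Fix an independent pair $(a,b)$, and independent small models $N_1,N_2 \succeq M$ with $a \in \dcl(N_1)$ and $b \in \dcl(N_2)$.
  The field $k_{N_1}k_{N_2}$ is perfect.
  By Fact~\ref{fct:Lift} and Lemma~\ref{lem:Indep}, we have $g(a,b) = h(\alpha,\beta)$ for finite tuples $\alpha \subseteq k_{N_1}$, $\beta \subseteq k_{N_2}$ and a rational function $h$ over $k_M$ defined at $(\alpha,\beta)$.
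  Let $V$ be the locus of $\beta$ over $k_M$.
  By elimination of imaginaries in $k$, there is a $k_M$-definable map $c$ into some $k^n$ such that, for conjugates $\alpha',\alpha''$ of $\alpha$, we have $c(\alpha') = c(\alpha'')$ exactly when $h(\alpha',\cdot)$ and $h(\alpha'',\cdot)$ agree generically on $V$.

  Let $\sigma,\sigma' \in \Aut(K/M)$.
  Take a conjugate $(N_2',b',\beta')$ of $(N_2,b,\beta)$ over $M$, with $N_2'$ independent from $\sigma N_1 \cup \sigma' N_1$.
  By stationarity, $g(\sigma a,b') = h(\sigma\alpha,\beta')$, and similarly for $\sigma'$.
  Moreover, $\beta'$ is generic in $V$ over $\sigma\alpha,\sigma'\alpha$.
  Thus $g(\sigma a,b') = g(\sigma' a,b')$ if and only if $c(\sigma\alpha) = c(\sigma'\alpha)$.
  It follows that $\chi(\sigma a) = c(\sigma\alpha)$ is well defined and has the required property.
\end{proof}

Elimination of imaginaries ensures that there are enough equivariant maps.

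\begin{lem}
  \label{lem:Residue}
  For every imaginary $e \notin \dcl(M)$ there is an element of $k \smallsetminus k_M$ fixed by $\Aut(K/Me)$.
\end{lem}
\begin{proof}
  By Theorem~\ref{thm:EI} there is $\nu \in \cN_n$ lying in $\dcl(Me) \smallsetminus \dcl(M)$.
  Take $n$ minimal.
  The restriction $\nu'$ of $\nu$ to $K^{n-1}$ is then in $\dcl(M)$, so by saturation it is given by a matrix over $\cO_M$.
  After an $M$-linear change of coordinates in $K^{n-1}$ we have $\nu'(v) = \max_{i \leq m} |v_i|$, for some $m < n$.

  Let $w$ be the last basis vector of $K^n$.
  By spherical completeness, $\nu(w-v)$ attains its minimum $\eta$ on $K^{n-1}$, say at $v = b$.
  Then
  \[
    \nu(\lambda w - v) = \max\bigl( |\lambda|\eta, \nu'(v-\lambda b) \bigr) \qquad (\lambda \in K, \ v \in K^{n-1}).
  \]
  The minimum is attained exactly at those $v$ such that $v_i \in B_i = \{z \colon |z-b_i| \leq \eta\}$ for all $i \leq m$.
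  Each ball $B_i$ is therefore invariant under $\Aut(K/Me)$.
  If all of them met $M$ we could choose $b \in M^{n-1}$, and $\nu$ would be in $\dcl(M)$.
  So some $B_i$ is disjoint from $M$.

  Since $M$ is spherically complete with value group $\bR^{>0}$, there are $c \in M$ nearest to $b_i$ and $c' \in M$ with $|c'| = |b_i-c| > \eta$.
  The residue of $(z-c)/c'$ is the same for all $z \in B_i$, and by the choice of $c$ it is not in $k_M$.
\end{proof}

\section{Type-definable valuation rings}
\label{sec:Rings}

A complete valued field $L$ is \emph{interpretable} in a small model $F \preceq K$ if $\bP^1(L)$, with its predicates, is isomorphic to a structure definable with parameters in an imaginary sort of $F$.
An isomorphism of valued fields is one which preserves the valuation ring, so it may raise the absolute value to a power.

The points of such a structure in $K$ form the projective line over an elementary extension of $L$.
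Its valuation ring $R$ is type-definable over $F$, and $R \cap \dcl(F) = \cO_L$.
If $L$ is neither finite nor a local field then $\cO_L$ is not compact, so $R$ is \emph{unbounded}, i.e., not small.
We shall classify all unbounded type-definable valuation rings.
Here a valuation ring is any integral domain whose principal ideals form a chain, fields included.

\begin{fct}[\cite{BY10}]
  A type-definable group $G$ in a stable continuous theory has a smallest type-definable subgroup of bounded index, $G^0$.
  If $G$ is \emph{connected}, i.e., $G = G^0$, then it has a unique translation-invariant global type.
  This \emph{generic type} does not fork over any model over which $G$ is defined.
\end{fct}

We always take $M$ to contain the relevant parameters.
An element is \emph{generic over $B$} if it realises the restriction of the generic type to $M \cup B$, and \emph{generic} if this holds for $B = \emptyset$.
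A \emph{generic pair} consists of two independent generics.
By uniqueness, definable automorphisms of $G$ preserve the generic type.
For rings, all these terms refer to the additive group.

\begin{lem}
  \label{lem:Dense}
  A type-definable additive subgroup $H \leq \cO$ whose image in $k$ is infinite equals $\cO$.
\end{lem}
\begin{proof}
  Say $H$ is defined over $M$.
  By compactness there is $h \in H$ with $|h-c| = 1$ for all $c \in \cO_M$, that is, with residue transcendental over $k_M$.
  All elements with transcendental residue have the same type over $M$, so they all lie in $H$.
  Every element of $\cO$ is a difference of two of them.
\end{proof}

In particular $\cO$ is connected, and its generics are the elements with transcendental residue.

\begin{lem}
  \label{lem:Basic}
  Let $R$ be an unbounded type-definable valuation ring.
  \begin{enumerate}
  \item Every type-definable ideal of $R$ is principal.
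  \item For every non unit $s$, the ring $R$ is $s$-adically separated and complete.
    Thus $R$ is the valuation ring of a complete real absolute value.
  \item The ring $R$ is connected, and its generics are units.
  \end{enumerate}
\end{lem}
\begin{proof}
  Let $I$ be a type-definable ideal.
  By compactness, every small subset of $I$ has a common divisor in $I$.
  If $I$ were not principal, we would obtain strictly increasing chains of principal ideals of any small length.
  By the Erd\H{o}s--Rado Theorem there would be an indiscernible sequence with $a_0R \subsetneq a_1R$, contradicting stability.

  The ideal $I = \bigcap s^nR$ is type-definable and satisfies $I = sI$.
  Being principal, it is zero.
  Completeness follows from saturation.

  For $c \in R$, the subgroup $\{x \colon cx \in R^0\}$ has bounded index, so $R^0$ is an ideal.
  It is principal and non zero, hence definably isomorphic to $R$ as a group, and $R$ is connected.
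  If $(a,b)$ is a generic pair then it has the same type as $(b,a)$, so $aR = bR$.
  The pair $(a,b+1)$ is generic too, whence $1 \in aR$.
\end{proof}

It follows that if $(a,b)$ is a generic pair then both $a+b$ and $ab$ are generic over $a$, and over $b$.

\begin{lem}
  \label{lem:Extend}
  Let $R$ be as above, and let $g$ map the generics of $R$ to an Abelian group $A$, with $g(x+y) = g(x)+g(y)$ for generic pairs.
  Then $g$ extends uniquely to an additive map on $R$, which is equivariant, or definable, if $g$ is.
  If $A$ is a ring, the values of $g$ are units and $g(xy) = g(x)g(y)$ for generic pairs, then the extension is a ring homomorphism.
\end{lem}
\begin{proof}
  We must put $g(c) = g(c+x)-g(x)$, with $x$ generic over $c$.
  If $x'$ is generic over $c,x$ then $g(c+x)+g(x') = g(c+x+x') = g(x)+g(c+x')$.
  Any two choices of $x$ admit a common such $x'$, so $g(c)$ is well defined.
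  This extends $g$, and additivity follows by computing $g(c)$ at $c'+x$ and $g(c')$ at $x$.
  The same formula then holds whenever $x$ and $c+x$ are generic, which gives definability.
  For multiplicativity, write $c = (c+x)-x$ and $c' = (c'+y)-y$ with $(x,y)$ a generic pair over $c,c'$, and expand.
  Finally, $g(1)g(x) = g(x)$ gives $g(1) = 1$.
\end{proof}

\begin{prp}
  \label{prp:ResidueField}
  Every unbounded type-definable valuation ring $R$ admits an equivariant surjective ring homomorphism $\pi\colon R \to k$.
\end{prp}
\begin{proof}
  A generic of $R$ is not in $\dcl(M)$.
  By Lemma~\ref{lem:Residue} there is an equivariant map $f$ from the generics of $R$ to $k \smallsetminus k_M$.
  Let
  \[
    I = \bigl\{ c \in R \colon f(cx+y) = f(y) \text{ for $(x,y)$ a generic pair over $c$} \bigr\}.
  \]
  By equivariance the choice of the pair is immaterial.
  If $(x,y)$ is a generic pair over $c,c'$ then so is $(x,c'x+y)$, and therefore
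  \[
    f(cx+y) = f(c'x+y) \quad \Longleftrightarrow \quad c-c' \in I.
  \]
  Thus $I$ is an additive subgroup.
  It is stable under multiplication by units, since these preserve the genericity of $x$.
  Every element is a difference of two units, so $I$ is an ideal.
  It is proper, since $f(x+y)$ and $f(y)$ are independent transcendentals.
  By Lemma~\ref{lem:Germ} there is an equivariant map $\chi$ from the generics of $R$ to $k^n$ such that $\chi(a) = \chi(a')$ if and only if $a-a' \in I$.

  Let $r$ be the type over $k_M$ of the values of $\chi$.
  Independent generics are mapped to independent realisations of $r$, and by Fact~\ref{fct:Lift} every independent tuple of realisations arises in this way.
  Let $(a,b)$ be a generic pair.
  An automorphism over $M$ which fixes $\chi(a)$ and $\chi(b)$ fixes $a+I$ and $b+I$, and hence $\chi(a+b)$ and $\chi(ab)$.
  By Fact~\ref{fct:Lift} there are $k_M$-definable functions $\oplus,\otimes$ such that
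  \[
    \chi(a+b) = \chi(a) \oplus \chi(b), \qquad \chi(ab) = \chi(a) \otimes \chi(b).
  \]
  For the same reason, each of $\chi(a)$, $\chi(b)$, $\chi(a+b)$ is definable from the other two.
  The operation $\oplus$ is commutative and associative on independent realisations of $r$.
  By the Weil--Hrushovski group chunk theorem \cite[Chapter~5]{Poi}, after composing $\chi$ with a definable bijection we may assume that $r$ is the generic type of a connected Abelian group $G$, definable in $k$ over $k_M$, whose law is $\oplus$.

  By Lemma~\ref{lem:Extend}, $\chi$ extends to an equivariant homomorphism $R \to G$.
  Its kernel is $I$, and it is onto since its image contains all generics.
  Thus $G \cong R/I$ is a non zero local ring.
  Its product is bi-additive and agrees with $\otimes$ on generic pairs, so for $(x,y)$ a generic pair of $G$ over $g,h$,
  \[
    gh = (g+x) \otimes (h+y) - x \otimes (h+y) - (g+x) \otimes y + x \otimes y.
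  \]
  By definability of types, the product is definable in $k$.
  The residue field of $G$ is then definable, and it is infinite since $G$ is connected.
  By Poizat's theorem \cite[Theorem~4.15]{Poi} it is definably isomorphic to $k$, and the isomorphism may be taken over $k_M \preceq k$.
\end{proof}

Since $\fm$ is given by an open condition, compactness now yields strictly more.

\begin{thm}
  \label{thm:Thick}
  Let $R$ be an unbounded type-definable valuation ring.
  Then for some $0 \neq t \in \fm_M$ there is an $M$-definable surjective ring homomorphism $\rho\colon R \to \cO/t\cO$.
  Its kernel is generated by a non zero non unit.
\end{thm}
\begin{proof}
  Let $a \in R$ be generic and let $z \in \cO$ have residue $\pi(a)$.
  Every realisation of $\tp(z/Ma)$ lies in $z+\fm$.
  By compactness they all lie in $z+t\cO$ for some $0 \neq t \in \fm_M$.
  Thus $\tp(a,z/M)$ defines a function $\rho(a) = z+t\cO$ on the generics of $R$, which lifts $\pi$ and takes unit values.

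  For a generic pair $(a,b)$, both $\rho(a+b)-\rho(a)-\rho(b)$ and $\rho(ab)-\rho(a)\rho(b)$ belong to $\fm/t\cO$.
  All generic pairs are conjugate, so after increasing $|t|$ within $(0,1)$ both vanish for all of them.
  By Lemma~\ref{lem:Extend}, $\rho$ extends to a definable ring homomorphism lifting $\pi$.
  It is onto by Lemma~\ref{lem:Dense}.
  Its kernel is principal by Lemma~\ref{lem:Basic}, and non zero since $\cO/t\cO$ is not a domain.
\end{proof}

\section{The case of residue characteristic zero}
\label{sec:Zero}

We wish to extend the identity of $\bZ$ to a definable map $\cO \to R$.
To do so we interpolate the powers of an automorphism close to the identity, as in Skolem's method (compare \cite{Poo}), and then take its logarithm inside $R$.

\begin{thm}
  \label{thm:Zero}
  Assume that $k$ has characteristic zero, and let $R$ be an unbounded type-definable valuation ring.
  Then there is a unique definable ring isomorphism $\cO \to R$.
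\end{thm}
\begin{proof}
  Two definable ring homomorphisms agree on $\bZ$, so uniqueness follows from Lemma~\ref{lem:Dense}.

  Let $\rho$ and $t$ be as in Theorem~\ref{thm:Thick}.
  Then $R$ has residue field $k$, so it is a $\bQ$-algebra.
  Choose $u \in M$ with $|t| < |u| < 1$, and $w \in R$ with $\rho(w) = u+t\cO$.
  Enlarging $M$, we may assume that $w \in \dcl(M)$.
  Since $\rho(w) \neq 0$ we have $\ker\rho \subsetneq wR$, and $wR = \rho^{-1}(u\cO/t\cO)$.

  By Kaplansky \cite{Kap}, we may identify the spherically complete field $K$ with the Hahn field $k(\!(\tau^{\bR})\!)$.
  The coefficients of the elements of $M$ generate a small sub-field of $k$.
  Choose a derivation $\delta$ of $k$ which vanishes there and satisfies $\delta(x) = 1$ for some $x \in k$, and extend it to $K$ coefficient-wise.
  Then $\delta(M) = 0$ and $|\delta(a)| \leq |a|$.
  For $z \in \cO$ and $a \in K$ let
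  \[
    \sigma^z(a) = \sum_{n \geq 0} \frac{z^nu^n}{n!}\,\delta^n(a).
  \]
  By the Leibniz rule, $\sigma^z$ is a field embedding of $K$ in itself over $M$.
  It is isometric, since $|\sigma^z(a)-a| \leq |u||a|$, and therefore elementary.
  The map $\sigma = \sigma^1$ is an automorphism, its powers are the $\sigma^n$ for $n \in \bZ$, and $\sigma(x) = x+u$.

  Consider the additive operator $\Delta = \sigma-1$ on $R$.
  As $\sigma$ acts trivially on $\cO/u\cO$, we have $\Delta R \subseteq wR$.
  As $\sigma$ fixes $w$, it follows that $\Delta^jR \subseteq w^jR$.
  Thus $\bQ[[\Delta]]$ acts on $R$, and $D = \log\sigma$ satisfies $\log(\sigma^n) = nD$.
  Fix $y \in R$ with $\rho(y) = x+t\cO$.
  Then $\Delta y - w \in \ker\rho$ and $Dy - \Delta y \in w^2R$, so $c = Dy$ generates $wR$.

  Let $(a_i) \in (\bP^1)^\omega$ represent $y$.
  Let $N \succeq M$ be a small $\aleph_1$-saturated model containing $\delta^n(a_i)$ for all $n$ and all $a_i \neq \infty$, with $c \in \dcl(N)$.
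  For $a_i \neq \infty$ the map $z \mapsto \sigma^z(a_i)$ is a uniform limit of polynomials on $\cO$.
  Hence $Y(z) = \sigma^z(y)$ is an $N$-definable map $\cO \to R$, and so is
  \[
    Y_j(z) = \sum_{i \leq j} (-1)^{j-i} \binom{j}{i} Y(iz).
  \]
  For $n \in \bZ$ we have $Y_j(n) = (\sigma^n-1)^jy \in w^jR$.
  The type-definable set $X = \{z \in \cO \colon Y_j(z) \in w^jR \text{ for all } j\}$ therefore contains $\bZ$.
  Define $\iota\colon X \to R$ by
  \[
    c \cdot \iota(z) = \sum_{j \geq 1} \frac{(-1)^{j+1}}{j}\, Y_j(z).
  \]
  Its graph is given by congruences modulo the ideals $w^jR$, so $\iota$ is $N$-definable.
  For $n \in \bZ$ the right hand side is $\log(\sigma^n)y = nc$.
  Thus $\iota(n) = n$.

  The following closed conditions over $N$ consequently hold for all $(z,z') \in \bZ^2$:
  \begin{gather*}
    z,\ z',\ z+z',\ zz' \in X, \qquad \rho\iota(z) = z+t\cO, \\
    \iota(z+z') = \iota(z)+\iota(z'), \qquad \iota(zz') = \iota(z)\iota(z').
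  \end{gather*}
  Since $\bZ^2$ is Zariski dense in $k^2$, any finitely many polynomials over $N$ attain their Gauss norms at a common point of $\bZ^2$.
  The type of a generic pair of $\cO$ over $N$ is thus a limit of types of such points, and it satisfies the same conditions.
  By Lemma~\ref{lem:Extend}, applied over $N$, the restriction of $\iota$ to the generics extends to a definable ring homomorphism $\cO \to R$.
  We still call it $\iota$, and $\rho\iota$ is the quotient map.

  It follows that $\iota(u)R = wR$ and $R = \iota(\cO)+\iota(u)R$.
  Iterating, $R = \iota(\cO)+w^jR$ for all $j$, so $\iota$ is onto by saturation.
  Its kernel is a prime ideal of $\cO$ not containing $u$, so it is zero.
\end{proof}

\begin{cor}
  \label{cor:Zero}
  Let $F \vDash ACMVF$ have residue characteristic zero.
  Every valued field $L$ interpretable in $F$ is finite, local, or definably isomorphic to $F$.
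\end{cor}
\begin{proof}
  Assume $L$ is neither finite nor local, and let $R$ be the associated ring.
  The isomorphism $\cO \to R$ is unique, hence invariant under $\Aut(K/F)$, hence $F$-definable.
  It restricts to an isomorphism $\cO_F \to \cO_L$.
  It extends definably to the projective lines, each of which is covered by two copies of the valuation ring.
\end{proof}

\section{The case of positive residue characteristic}
\label{sec:Positive}

Assume now that $k$ has characteristic $p > 0$.
A complete valued field $L$ of residue characteristic $p$ is \emph{perfectoid} if its value group is dense and the Frobenius map $\phi$ is onto on $\cO_L/p\cO_L$.
Let
\[
  \cO_L^\flat = \bigl\{ (x_n) \in \cO_L^\omega \colon x_{n+1}^p = x_n \bigr\}.
\]
For every non unit $s$ dividing $p$, reduction identifies $\cO_L^\flat$ with $\varprojlim_\phi \cO_L/s\cO_L$.
This makes it the valuation ring of a perfectoid field $L^\flat$ of characteristic $p$, the \emph{tilt} of $L$, with $|(x_n)| = |x_0|$.
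If $L$ is algebraically closed then so is $L^\flat$.
See \cite[Section~3]{Sch}.

Let $F \preceq K$, possibly $F = K$, and let $W_F$ be the ring of Witt vectors over $\cO_F^\flat$.
Call $\xi = \sum [\xi_n]p^n \in W_F$ \emph{primitive} if $|\xi_0| < 1$ and $|\xi_1| = 1$.
We allow $\xi_0 = 0$, in which case $(\xi) = (p)$.

\begin{fct}[{\cite[Chapters~2 and~6]{FF}}]
  \label{fct:FF}
  \leavevmode
  \begin{enumerate}
  \item For $\xi$ primitive, $W_F/(\xi)$ is the valuation ring of a complete algebraically closed field $F_\xi$.
    The map $x \mapsto x^\sharp = [x] + (\xi)$ sends $\cO_F^\flat$ onto it, $|x^\sharp| = |x|$, and $x \mapsto \bigl( (x^{1/p^n})^\sharp \bigr)_n$ identifies $F^\flat$ with the tilt of $F_\xi$.
    If $(\xi) = (p)$ then $F_\xi = F^\flat$.
    Otherwise $F_\xi$ has characteristic zero, and is called an \emph{untilt} of $F^\flat$.
  \item If $L$ is perfectoid and $\beta\colon \cO_F^\flat \to \cO_L^\flat$ is an isomorphism, then
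    $\theta_\beta\bigl( \sum [x_n]p^n \bigr) = \sum \beta(x_n)_0\, p^n$
    is a ring homomorphism of $W_F$ onto $\cO_L$, whose kernel is generated by a primitive element.
  \item The closed points of the Fargues--Fontaine curve of $F^\flat$ correspond to the $\phi^{\bZ}$-orbits of ideals $(\xi) \neq (p)$ with $\xi$ primitive, the residue field being $F_\xi$.
  \end{enumerate}
\end{fct}

The ring $\cO^\flat$ is type-definable, since $z = x+y$ means that $z_n \equiv x_n+y_n \pmod{p\cO}$ for all $n$.
So is $W_K$, whose operations are given by polynomials in the Witt coordinates.
The next lemma is the interpretation of \cite{RSS}, adapted to projective lines.

\begin{lem}
  \label{lem:Untilt}
  For $F$ small and $\xi \in W_F$ primitive, the field $F_\xi$ is interpretable in $F$.
  The associated ring is $\cO_{K_\xi}$, and the quotient map $W_K \to \cO_{K_\xi}$ is $F$-definable.
\end{lem}
\begin{proof}
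  We identify $\bP^1(K^\flat)$ with the set of $(x_n) \in (\bP^1)^\omega$ such that $x_{n+1}^p = x_n$.
  This set is definable, since it is closed and its projection to each initial segment of coordinates is a definable image of $\bP^1$.
  It is covered by two copies of $\cO^\flat$, and $\sharp$ maps it onto $\bP^1(K_\xi)$.
  For $P \in \bZ[X_1,\ldots,X_m]$ and $x_i \in \cO^\flat$, we have $|P(x_1^\sharp,\ldots,x_m^\sharp)| = \eta$ if and only if
  \[
    P([x_1],\ldots,[x_m]) - [y] \in \xi W_K \quad \text{for some $y \in \cO^\flat$ with $|y| = \eta$}.
  \]
  This is a closed condition on $\bar x$ and $\eta$.
  The predicates of $\bP^1(K_\xi)$, including the distance, therefore pull back to $F$-definable predicates on $\bP^1(K^\flat)$, which gives the interpretation.
  The quotient map sends $w$ to $y^\sharp$, for any $y$ with $w-[y] \in \xi W_K$, so it is definable.
\end{proof}

\begin{lem}
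  \label{lem:Perfectoid}
  Let $L$ be a complete valued field and $\rho\colon \cO_L \to \cO_F/t\cO_F$ a surjective ring homomorphism with kernel $s\cO_L$, where $s,t$ are non zero non units and $t$ divides $p$.
  Then $L$ is perfectoid, and there is an isomorphism $\beta\colon \cO_F^\flat \to \cO_L^\flat$ characterised by $\rho(\beta(x)_n) = x_n+t\cO_F$ for all $n$.
\end{lem}
\begin{proof}
  The maximal ideal of $\cO_L/s\cO_L$ is not principal, so the value group of $L$ is dense.
  Also, $s$ divides $p$, and $\phi$ is onto on $\cO_L/s\cO_L$.
  Choose $0 \neq \varpi \in \fm_L$ such that $\varpi^p$ divides $s$.
  By successive approximation every element of $\cO_L$ has the form $\sum y_i^p\varpi^{pi}$, which is congruent to $(\sum y_i\varpi^i)^p$ modulo $p$.
  So $L$ is perfectoid, and $\beta$ is obtained by passing to the inverse limit along $\phi$.
\end{proof}

\begin{lem}
  \label{lem:Frobenius}
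  The definable ring automorphisms of $\cO^\flat$ are the powers of $\phi$.
\end{lem}
\begin{proof}
  Let $\alpha$ be one, defined over $M$.
  It induces an equivariant automorphism $\bar\alpha$ of the residue field of $\cO^\flat$, which is $k$.
  By Fact~\ref{fct:Lift}, there are $n$ and $g \in k_M(X)$ such that $\bar\alpha(u)^{p^n} = g(u)$ for all $u \notin k_M$.
  The function $g$ is non constant, multiplicative and additive, so $g = X^{p^m}$.
  Composing with a power of $\phi$, we may therefore assume that $\bar\alpha$ is the identity.

  Then $\alpha$ fixes all roots of unity, as their residues are distinct.
  Its fixed ring is thus type-definable with infinite image in $k$.
  The proof of Lemma~\ref{lem:Dense} applies to $\cO^\flat$ as well: if $x \in \cO^\flat$ has transcendental residue then so has each $x_n$, and this determines $\tp(x/M)$.
  So $\alpha$ is the identity.
\end{proof}

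\begin{thm}
  \label{thm:Main}
  Let $F \preceq K$ be a small model of residue characteristic $p$.
  \begin{enumerate}
  \item Every unbounded type-definable valuation ring $R$ is definably isomorphic to $\cO_{K_\xi}$ for some primitive $\xi \in W_K$.
  \item Every valued field $L$ interpretable in $F$ is finite, local, or definably isomorphic to $F_\xi$ for some primitive $\xi \in W_F$.
  \item The fields $F_\xi$ and $F_{\xi'}$ are definably isomorphic if and only if $(\xi') = (\phi^n\xi)$ for some $n \in \bZ$.
  \end{enumerate}
  Thus the definable isomorphism classes of infinite, non local valued fields interpretable in $F$ are that of $F^\flat$ and one for each closed point of the Fargues--Fontaine curve of $F^\flat$.
\end{thm}
\begin{proof}
  Take $\rho$ and $t$ as in Theorem~\ref{thm:Thick}.
  Increasing $|t|$, we may assume that $t$ divides $p$.
  By Lemmas~\ref{lem:Basic} and~\ref{lem:Perfectoid}, the fraction field of $R$ is perfectoid and we have an isomorphism $\beta\colon \cO^\flat \to R^\flat$, which is definable by its characterisation.
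  The graph of $\theta_\beta\colon W_K \to R$ is given by congruences modulo the ideals $p^nR$, so $\theta_\beta$ is definable too.
  Now (i) follows from Fact~\ref{fct:FF} and Lemma~\ref{lem:Untilt}.

  For (ii), assume $L$ is neither finite nor local, and let $R$ be the associated ring.
  By (i) its fraction field is algebraically closed, and hence so is $L$.
  We claim that $\beta$ is $F$-definable.
  There is $\lambda > 0$ with $|\beta(x)| = |x|^\lambda$ for all $x$.
  For $\sigma \in \Aut(K/F)$, Lemma~\ref{lem:Frobenius} gives $\sigma\beta\sigma^{-1} = \beta\phi^n$ for some $n$.
  As $\sigma$ preserves both absolute values, $\lambda = p^n\lambda$, so $n = 0$ and the claim holds.
  Therefore $\beta$ restricts to an isomorphism $\cO_F^\flat \to \cO_L^\flat$.
  By Fact~\ref{fct:FF}, $\theta_\beta$ kills some primitive $\xi \in W_F$.
  It induces an $F$-definable surjection $\cO_{K_\xi} \to R$, whose kernel is prime and not maximal, hence zero.
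  We conclude as in Corollary~\ref{cor:Zero}.

  For (iii), one direction holds because $\phi$ is definable.
  Conversely, a definable isomorphism gives one between the associated rings, $j\colon \cO_{K_\xi} \to \cO_{K_{\xi'}}$.
  Both tilts are definably identified with $\cO^\flat$, so $j$ induces a definable automorphism of $\cO^\flat$, which is some $\phi^n$.
  Let $\theta,\theta'$ be the two quotient maps on $W_K$.
  Then $j\theta$ and $\theta'\phi^n$ agree on every $[x]$, and hence everywhere.
  So $\xi'$ is a unit multiple of $\phi^n\xi$ in the domain $W_K$.
  This unit and its inverse are in $\dcl(F)$, that is, in $W_F$.
\end{proof}

\begin{cor}
  Let $F,F' \vDash ACMVF$, with $F$ of residue characteristic $p$.
  Then $F'$ is interpretable in $F$ if and only if it has residue characteristic $p$ and $F'^\flat \cong F^\flat$.
  In particular, $F$ is then interpretable in $F'$.
\end{cor}
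\begin{proof}
  Combine Theorem~\ref{thm:Main}, Fact~\ref{fct:FF} and Lemma~\ref{lem:Untilt}.
\end{proof}

By Kedlaya and Temkin \cite{KT}, some untilts of $\bC_p^\flat$ are not isomorphic to $\bC_p$ as valued fields.
So the list in Theorem~\ref{thm:Main} does not reduce to $F$ and $F^\flat$ even if definability of the isomorphisms is dropped.

\section{On the valuation ring as a metric structure}
\label{sec:Classical}

The metric ring $(\cO_F,+,-,\cdot,|\cdot|)$ interprets the residue field, and with it discretely valued fields such as $k_F(\!(X)\!)$.
The results above therefore do not apply to it directly.
We treat it through the classical theory $ACVF$, about which we need the following.
Here $\Gamma$ is the value group, a stably embedded pure divisible ordered Abelian group.

\begin{fct}
  \label{fct:ACVF}
  In a monster model of $ACVF$:
  \begin{enumerate}
  \item Every infinite interpretable field is definably isomorphic to the valued field or to the residue field \cite{HR}.
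  \item If $E$ is a maximally complete model and $a$ an imaginary, then $\tp(a/C)$ is stably dominated, where $C = \acl\bigl(E \cup (\Gamma \cap \dcl(Ea))\bigr)$.
    In particular, it has a Morley sequence which is an indiscernible set over $C$ \cite{HHM08}.
  \item For a model $E$ we have $\acl(E \cup \Gamma) = \dcl(E \cup \Gamma)$ \cite[Lemma~3.4.12]{HHM06}.
  \end{enumerate}
\end{fct}

\begin{thm}
  \label{thm:Classical}
  Let $F \vDash ACMVF$, let $L$ be a valued field whose value group is dense in $\bR^{>0}$, and let $0 \neq s \in \fm_L$.
  Assume that the ring $\cO_L/s\cO_L$ is interpretable in the valued field $F$ in the sense of classical logic.
  Then $\cO_L/s'\cO_L$ is definably isomorphic to $\cO_F/t\cO_F$, for some $s' \in \fm_L$ dividing $s$ and some $0 \neq t \in \fm_F$.
\end{thm}
\begin{proof}
  In this proof all notions are classical, and $\cO$, $\fm$, $k$ denote the usual interpretable sets, taken in a monster model $\bK \succeq F$ of $ACVF$ unless we say otherwise.
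  Let $S$ be the interpretable ring with $S(F) = \cO_L/s\cO_L$, a quotient of a definable subset of $\bK^m$.
  Its principal ideals form a chain.
  Let $\fn$ be its maximal ideal.

  \emph{Step 1: the field $S/\fn$ is infinite.}
  Assume not, and fix a maximally complete $E \succeq F$.
  For $a \in S$, let $C$ and the Morley sequence $(a_i)$ be as in Fact~\ref{fct:ACVF}(ii).
  The ideals $(a_i-a_j)S$ for $i \neq j$ are comparable, so by symmetry they are all equal, say to $cS$.
  If $c \neq 0$ then the $a_i-a_0$ are distinct in $cS/c\fn$, which is finite.
  So the sequence is constant, and $a \in C$.
  By Fact~\ref{fct:ACVF}(iii) and compactness, $(S,+)$ is isomorphic to a group definable in $\Gamma$.
  It is infinite, and has finite exponent since the residue characteristic is nilpotent in $\cO_L/s\cO_L$.
  No such group is definable in an o-minimal structure \cite{Str}.

  \emph{Step 2: the field $S/\fn$ is definably isomorphic to $k$.}
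  By Fact~\ref{fct:ACVF}(i), there is a definable homomorphism $\pi$ of $S$ onto $\bK$ or onto $k$, which we may take over the model $F$.
  By density, there are non zero $c_0,\ldots,c_m \in S(F)$ with $c_{i+1} \in c_i\fn$.
  Suppose that $a_0,\ldots,a_m \in S$ satisfy $a_i \in \acl(F,\pi(a_i))$, and let $a = \sum c_ia_i$.
  Any $b$ with $c_ib = \sum_{j \geq i} c_ja_j$ has $\pi(b) = \pi(a_i)$.
  By induction, all the $\pi(a_i)$ and $a_i$ lie in $\acl(Fa)$.
  Now $a$ is definable over an algebraically closed extension of $F$ of transcendence degree at most $m$, whose residue extension has transcendence degree at most $m$ as well.
  Hence:
  \begin{itemize}
  \item[$(*)$] If $a_i \in \acl(F,\pi(a_i))$ for $i \leq m$, then the $\pi(a_i)$ are algebraically dependent over $F$, or over $k_F$, as the case may be.
  \end{itemize}
  If $\pi$ mapped onto $\bK$, every $x \in \bK$ would have a pre-image over the model $F(x)^{alg}$, contradicting $(*)$.
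  So $\pi$ maps onto $k$.

  \emph{Step 3: lifting the residue map.}
  Call a tuple in $\cO$ generic if its residues are algebraically independent over $k_F$.
  For generic $x$, choose $a \in S(F(x)^{alg})$ with $\pi(a) = \res x$, and let $A(x)$ be its finite set of conjugates over $Fx$.
  We use the same formula to define $A(x)$ for all generic $x$.
  For a generic pair $(x,y)$, let $J(x,y)$ be the ideal generated by all
  \[
    a+b-a', \quad ab-a'' \qquad \bigl( a \in A(x),\ b \in A(y),\ a' \in A(x+y),\ a'' \in A(xy) \bigr).
  \]
  It is principal and contained in $\fn$.
  If $(x,y,x',y')$ is generic then it has the same type over $F$ as $(x',y',x,y)$, so the comparable ideals $J(x,y)$ and $J(x',y')$ are equal.
  Hence $J = J(x,y)$ does not depend on the pair.
  It is therefore $F$-definable, and generated by an element of $\fn(F)$.

  We replace $S$ with $S/J$, which satisfies the same hypotheses, and in particular $(*)$.
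  Each $A(x)$ is now a singleton $\{\iota(x)\}$, and $\iota$ is additive and multiplicative on generic pairs.
  The proof of Lemma~\ref{lem:Extend} applies without change, and extends $\iota$ to a ring homomorphism $\cO \to S$ with $\pi\iota = \res$.
  Its graph is type-definable over $F$, so by compactness it is definable.
  By $(*)$, $\iota$ does not factor through $k$.
  There is thus $t \in \fm_F$ with $\iota(t) \neq 0$.

  \emph{Step 4: the induced map $\cO/t\cO \to S/\iota(t)S$ is bijective.}
  For $z,w \in \cO$ with $|w| \geq |t|$ we have
  \begin{equation}
    \label{eq:Divisibility}
    \iota(z) \in \iota(w)S \quad \Longleftrightarrow \quad |z| \leq |w|.
  \end{equation}
  Indeed, if $|z| > |w|$ and $\iota(z) \in \iota(w)S$ then $\iota(z) \in \iota(z)\fn$, so $\iota(z) = 0$ and $\iota(t) = 0$.
  This gives injectivity.

  Next, every $e \in S \smallsetminus \iota(t)S$ generates the same ideal as some $\iota(w)$.
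  It is enough to check this in $F$, where non zero elements of $S$ have absolute values coming from $L$.
  For $|t| \leq |z| \leq 1$, the value $|\iota(z)|$ is a monotone function of $|z|$, equal to $|\iota(t)|^q$ when $|z| = |t|^q$ with $q$ rational.
  After rescaling in $L$ we thus have $|\iota(z)| = |z|$ there.
  The set of $z \in \cO_F$ with $|z| \geq |e|$ is then defined by $e \in \iota(z)S$.
  By o-minimality of the value group, $|e| \in |F^\times|$, as required.

  Finally, we may check surjectivity in a spherically complete elementary extension of $F$.
  Fix $e \in S$ there.
  For each $z \in \cO$ choose $w_z \in \cO$ with $|w_z| \geq |t|$ and
  \[
    (e-\iota(z))S+\iota(t)S = \iota(w_z)S.
  \]
  By \eqref{eq:Divisibility} we have $|z-z'| \leq \max(|w_z|,|w_{z'}|)$, so the balls $z+w_z\cO$ form a chain.
  Let $z_0$ belong to all of them, and let $w = w_{z_0}$.
  Then $e-\iota(z_0) \in \iota(w_z)S$, whence $|w| \leq |w_z|$, for every $z$.
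  Write $e-\iota(z_0) = \iota(w)b$, choose $z_1$ with $\res z_1 = \pi(b)$, and let $z = z_0+wz_1$.
  Then $e-\iota(z) \in \iota(w)\fn$.
  If $|w| > |t|$ this gives $|w_z| < |w|$, which is impossible.
  So $|w| = |t|$ and $e \in \iota(z_0)+\iota(t)S$.

  Any lift $s' \in \cO_L$ of $\iota(t)$ is now as desired.
\end{proof}

\begin{cor}
  \label{cor:RSS}
  Let $F \vDash ACMVF$ have residue characteristic $p$, and let $L$ be a complete valued field with dense value group.
  If the metric ring $\cO_L$ is interpretable in the metric ring $\cO_F$, then $L$ is isomorphic to $F^\flat$ or to an untilt of $F^\flat$.
\end{cor}
\begin{proof}
  Every definable predicate on $\cO_F^m$ is a uniform limit of finite-valued functions whose fibres are classically definable in $F$.
  Indeed, this holds for atomic predicates and is preserved by connectives, quantifiers and uniform limits.

  Fix $0 \neq s \in \fm_L$.
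  The predicate $\inf_y |x-sy|$ on $\cO_L$ vanishes on $s\cO_L$ and exceeds $|s|$ elsewhere.
  Hence the relations $x \equiv y$, $x+y \equiv z$ and $xy \equiv z$ modulo $s$ are given by $\{0,1\}$-valued definable predicates.
  View $\cO_L$ as a definable subset of an imaginary sort of $\cO_F$, the completion of a quotient of $\cO_F^\omega$, and extend these predicates to that sort.

  Let $\varepsilon > 0$.
  For $m$ large, every point of the sort is within $\varepsilon$ of a point of $\cO_F^m$, padded with zeroes.
  Choose a classically definable $X \subseteq \cO_F^m$ which contains all points at distance $\leq \varepsilon$ from $\cO_L$, and only points at distance $< 2\varepsilon$.
  Send $x \in X$ to the class modulo $s$ of any point of $\cO_L$ within $2\varepsilon$ of it.
  By uniform continuity, for small $\varepsilon$ this is a well defined surjection $X \to \cO_L/s\cO_L$, and on $X$ the three extended predicates are within $1/3$ of the truth values of the corresponding relations.
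  The pull-backs of these relations to $X$ are therefore classically definable.

  Thus Theorem~\ref{thm:Classical} applies.
  Passing to a further quotient, we may assume that $t$ divides $p$, and we conclude by Lemma~\ref{lem:Perfectoid} and Fact~\ref{fct:FF}.
\end{proof}

All our arguments use that $F$ is algebraically closed.
We do not know which valued fields are interpretable in an arbitrary perfectoid field.

\begin{thebibliography}{HHM08}

\bibitem[BY10]{BY10}
I.~Ben Yaacov, \emph{Stability and stable groups in continuous logic}, J. Symb. Log. \textbf{75} (2010), 1111--1136.

\bibitem[BY12]{BY12}
I.~Ben Yaacov, \emph{On uniform canonical bases in $L_p$ lattices and other metric structures}, J. Log. Anal. \textbf{4} (2012); arXiv:1008.5031.

\bibitem[BY14]{BY14}
I.~Ben Yaacov, \emph{Model theoretic properties of metric valued fields}, J. Symb. Log. \textbf{79} (2014), 655--675; arXiv:0907.4560.

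\bibitem[BU10]{BU}
I.~Ben Yaacov and A.~Usvyatsov, \emph{Continuous first order logic and local stability}, Trans. Amer. Math. Soc. \textbf{362} (2010), 5213--5259.

\bibitem[EM02]{EM}
A.~Escassut and N.~Ma\"inetti, \emph{Shilov boundary for ultrametric algebras}, Bull. Belg. Math. Soc. Simon Stevin \textbf{9} (2002), supplement, 81--89.

\bibitem[FF18]{FF}
L.~Fargues and J.-M.~Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque \textbf{406} (2018).

\bibitem[HHM06]{HHM06}
D.~Haskell, E.~Hrushovski and D.~Macpherson, \emph{Definable sets in algebraically closed valued fields: elimination of imaginaries}, J. Reine Angew. Math. \textbf{597} (2006), 175--236.

\bibitem[HHM08]{HHM08}
D.~Haskell, E.~Hrushovski and D.~Macpherson, \emph{Stable domination and independence in algebraically closed valued fields}, Lecture Notes in Logic, vol.~30, Cambridge University Press, 2008.

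\bibitem[Hru14]{Hr}
E.~Hrushovski, \emph{Imaginaries and definable types in algebraically closed valued fields}, arXiv:1403.7326.

\bibitem[HR19]{HR}
E.~Hrushovski and S.~Rideau-Kikuchi, \emph{Valued fields, metastable groups}, Selecta Math. \textbf{25} (2019); corrected version, arXiv:1709.08801.

\bibitem[Kap42]{Kap}
I.~Kaplansky, \emph{Maximal fields with valuations}, Duke Math. J. \textbf{9} (1942), 303--321.

\bibitem[KT18]{KT}
K.~S.~Kedlaya and M.~Temkin, \emph{Endomorphisms of power series fields and residue fields of Fargues--Fontaine curves}, Proc. Amer. Math. Soc. \textbf{146} (2018), 489--495.

\bibitem[Poi01]{Poi}
B.~Poizat, \emph{Stable groups}, Mathematical Surveys and Monographs, vol.~87, American Mathematical Society, 2001.

\bibitem[Poo14]{Poo}
B.~Poonen, \emph{$p$-adic interpolation of iterates}, Bull. Lond. Math. Soc. \textbf{46} (2014), 525--527.

\bibitem[RSS25]{RSS}
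S.~Rideau-Kikuchi, T.~Scanlon and P.~Simon, \emph{The tilting equivalence as a bi-interpretation}, arXiv:2505.01321.

\bibitem[Sch12]{Sch}
P.~Scholze, \emph{Perfectoid spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{116} (2012), 245--313.

\bibitem[Str94]{Str}
A.~Strzebonski, \emph{Euler characteristic in semialgebraic and other o-minimal groups}, J. Pure Appl. Algebra \textbf{96} (1994), 173--201.

\end{thebibliography}

\end{document}
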